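\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ci}{\mathsf C^{-1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
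\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Density of \'etale trivializable bundles\\ in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a smooth projective variety of any dimension every
strongly stable numerically flat bundle is a limit of \'etale
trivializable bundles, provided that the characteristic is large with
respect to the rank of the bundle and to the degree and the embedding
dimension of the variety. To do so we show that the Cartier transform
induces a permutation of the components of the moduli space of irreducible
local systems. We also obtain new cases of Miyaoka's problem on strongly
semistable reduction.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field
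$k$. A vector bundle on $X$ is \emph{numerically flat} if it is nef
together with its dual. These bundles are the representations of the
S-fundamental group scheme of $X$ (see \cite{La2,La3}). If $k=\CC$ then,
by the theorems of Narasimhan--Seshadri and Donaldson--Uhlenbeck--Yau, the
stable ones come from unitary representations of the fundamental group.

In characteristic $p$ the bundles that come from the fundamental group are
the \emph{\'etale trivializable} ones. There are only countably many stable
bundles of this kind, and they are strongly stable, i.e., all their
Frobenius pull-backs are stable. So the most one can ask for is that they
be Zariski dense among the strongly stable numerically flat bundles. For
curves of genus at least $2$ this is a theorem of Ducrohet and Mehta
\cite{DM}. In higher dimension it fails already for line bundles.

The main result of this paper says that it fails only in small
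characteristic. Namely, \emph{if $X\subset \PP^m$ and $p$ is large with
respect to $m$, $\deg X$ and $r$, then \'etale trivializable bundles are
dense in every irreducible component of the moduli space of stable rank $r$
bundles that contains a strongly stable numerically flat bundle} (see
Theorem \ref{main}). Moreover, such components are recognized by a number of
Frobenius pull-backs that does not depend on $p$.

Esnault and Mehta \cite{EM1,EM2} discovered that Hrushovski's theorem
produces \'etale trivializable bundles in any family that is mapped
dominantly to itself by Frobenius pull-back. Their method underlies the
computation of the S-fundamental group scheme of a simply connected variety
in \cite[Section 8]{La3}. It approximates \emph{high Frobenius pull-backs}
of a given bundle, but it gives no information on the bundle itself or on
its deformations. For curves the difficulty disappears, because the moduli
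space is irreducible and Frobenius pull-back is dominant (see \cite{Os}).
In general there are many components. One has to show that Frobenius
pull-back maps a component onto a whole component and that after finitely
many steps it returns to the original one.

We prove this by passing from bundles to Higgs bundles. We show that for a
complex variety and for almost all its reductions the Cartier transform of
Ogus and Vologodsky \cite{OV} induces a permutation of the components of
the moduli space of irreducible local systems (Theorem
\ref{permutation}). For zero-dimensional components this permutation was
found by Esnault and Groechenig \cite{EG}, who used the Higgs--de Rham flow
of Lan, Sheng and Zuo \cite{LSZ}. Their argument counts points, and we count
degrees instead. The Cartier transform of a $d$-dimensional component of
the nilpotent cone has degree of order $p^d$, and it lies in a component of
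the de Rham moduli space of dimension $2d$. On the other hand, inside a
fixed proper subvariety of this component the $p$-curvature equations can
only produce degree of order $p^{d-1}$. So the transform becomes Zariski
dense as $p$ grows. The same count, done with multiplicities, shows that two
different components cannot be sent to the same one. It uses the
degeneration of the $p$-curvature introduced by Laszlo and Pauly \cite{LP}.

The last section concerns Miyaoka's problem \cite[Problem 5.4]{Mi}, which
asks whether a semistable bundle in characteristic zero has a dense set of
strongly semistable reductions. Its relevance to the S-fundamental group
scheme is pointed out in \cite[Remark 4.4]{La3}. We do not solve this
problem. We prove it for very general members of two classes of components
(Corollary \ref{Miyaoka}). Let us also note that our bound on $p$ is not
effective.

\section{Preliminaries}

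In this section we fix notation and state the known results that we use.

\subsection{Stable and periodic bundles}\label{periodic}

Let $X$ be a smooth projective variety of dimension $n$ with a very ample
divisor $D$. Stability always means slope stability. We say that a bundle
$E$ has \emph{vanishing Chern classes} if
$\ch_1(E)D^{n-1}=\ch_2(E)D^{n-2}=0$. A bundle is numerically flat if and
only if it is strongly semistable and has vanishing Chern classes
\cite[Theorem 2.2]{La3}. We write $B=B_r(X)$ for the moduli space of stable
rank $r$ bundles with vanishing Chern classes.

In characteristic $p$ we denote by $F_X$ the absolute Frobenius morphism. A
bundle $E$ is \emph{periodic} if $(F_X^a)^*E\simeq E$ for some $a>0$. A
periodic bundle is trivialized by a finite \'etale covering \cite{LS}. We
also use the following consequence of Hrushovski's theorem \cite{Hr} (see
also \cite{Va}): the periodic points of a dominant rational self-map of a
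variety over $\bar\FF_p$ are Zariski dense.

\subsection{Moduli spaces of $\lambda$-connections}\label{moduli}

From now until Theorem \ref{main} the variety $X$ is defined over $\CC$, and
we fix the rank $r$ and a base point. Let $R\to\Aff^1$ be Simpson's fine
moduli scheme of semistable rank $r$ bundles with an integrable
$\lambda$-connection, vanishing Chern classes and a frame at the base
point. Let $M$ be its good quotient by $\GL_r$. The group $\Gm$ acts by
rescaling the $\lambda$-connection. The fibres over $\lambda=0$ are denoted
by $R_\Dol$ and $M_\Dol$, and those over $\lambda=1$ by $R_\dR$ and
$M_\dR$. A superscript ``st'' denotes the open subset of stable objects.
The map $R^\st\to M^\st$ is a principal $\PGL_r$-bundle. We identify $B$
with the subset of $M_\Dol^\st$ on which the Higgs field $\theta$ vanishes.

We use the following theorems of Simpson.
\begin{enumerate}
\item[(S1)] The Hitchin map
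$h:M_\Dol\to A=\bigoplus_{i=1}^rH^0(X,\Sym^i\Omega_X)$ is proper
\cite{Si2}.
\item[(S2)] There is a homeomorphism $M\simeq M_\Dol\times\CC$ over $\CC$
preserving stability. The resulting homeomorphism of $M_\Dol$ with $M_\dR$,
and hence with the character variety of $\pi_1(X)$, commutes with direct
sums and pull-backs. Stable Higgs bundles correspond to irreducible
representations \cite{Si1,Si2}, \cite[Section 4]{Si3}.
\item[(S3)] The morphism $M\to\Aff^1$ is \'etale locally on $M$ the
projection from a product \cite[Theorem 9.1]{Si3}.
\end{enumerate}

Let $H_\alpha$, $\alpha\in I$, be the irreducible components of $M$ that
meet $M^\st$, with their reduced structure. A homeomorphism of complex
spaces preserves irreducible components \cite[Appendix]{GL}. So by (S2) the
fibres
$$P_\alpha\subset M_\Dol\qquad\hbox{and}\qquad Q_\alpha\subset M_\dR$$
of $H_\alpha$ run through the irreducible components of $M_\Dol$ and of
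$M_\dR$ that contain stable points. By (S3) the schemes $M_\Dol$ and
$M_\dR$ have the same multiplicity $\mu_\alpha$ at the generic points of
$P_\alpha$ and $Q_\alpha$. For the same reason the scheme-theoretic fibres
over $0$ and $1$ of the normalization of $H_\alpha$ are the normalizations
of $P_\alpha$ and $Q_\alpha$.

\subsection{The determinant line bundle}

Let us fix a morphism $C\to X$ from a smooth projective curve of genus
$g\ge2$ that is surjective on fundamental groups. Pull-back to $C$ is a
closed embedding of character varieties. By (S2) the morphism
$\rho:M_\Dol\to M_\Dol(C)$ is therefore finite and injective, and it
preserves stability.

Let $\kappa$ be a line bundle of degree $g-1$ on $C$. The lines
$\det R\Gamma(C,E_C\otimes\kappa)^{-1}$ descend to a line bundle $\Theta$
on $M$, because $\chi(E'\otimes\kappa)=0$ for every bundle $E'$ of degree
zero. The determinant line bundle is ample on $M_\Dol(C)$ (see \cite{Fa}),
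so $\Theta$ is ample on $M_\Dol$. For a family $\cE$ parametrized by a
smooth projective variety $T$, the Grothendieck--Riemann--Roch theorem
gives the numerical equivalence
\begin{equation}\label{GRR}
\Theta_T\equiv-(\mathrm{pr}_T)_*\ch_2(\cE_{C\times T}).
\end{equation}
For a complete subvariety $Y\subset M$ we set
$\deg Y=\Theta^{\dim Y}\cdot Y$.

\subsection{Reduction modulo $p$}

We spread out all the above data over the spectrum $S$ of a smooth finitely
generated $\ZZ$-subalgebra of $\CC$. We enlarge this algebra without
further comment whenever finitely many new objects or constructible
properties have to be spread out. Framed semistable $\lambda$-connections
of rank $r$ with vanishing Chern classes on the fibres of $X_S\to S$ form an
algebraic stack of finite type, by boundedness \cite{La1,La4}. Its complex
fibre is $R$, so we can assume that it is represented by $R_S$. We can also
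assume that $R_S^\st$ is the locus of stable objects and that it is a
principal bundle over $M_S^\st$.

By a \emph{reduction} we mean a point $s\in S(k)$, where $k$ is
algebraically closed of characteristic $p>0$, together with a lifting to
$S(W_2(k))$. A statement holds \emph{for general $s$} if it holds for all
reductions lying over some dense open subset of $S$. In particular, for
general $s$ the prime $p$ exceeds any given bound. We write $s'$ for the
Frobenius twist of $s$, and $F:X_s\to X_{s'}$ for the relative Frobenius
morphism.

\subsection{The Cartier transform and the $p$-curvature}\label{Cartier}

We say that a Higgs field, or a $p$-curvature, has \emph{order at most $a$}
if every product of $a$ of the corresponding commuting operators vanishes.
By \cite[Theorem 2.8]{OV} there is an exact $k$-linear equivalence $\Ci$
from Higgs modules of order at most $p$ on $X_{s'}$ to modules with an
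integrable connection on $X_s$ whose $p$-curvature has order at most $p$.
Being $k$-linear, it applies to families parametrized by any $k$-scheme
$T$. It sends $(E,0)$ to $F^*E$ with the canonical connection. A local
lifting of Frobenius identifies $\Ci(E,\theta)$ with $F^*E$ and, up to
sign, its $p$-curvature with $F^*\theta$. We use such a lifting to
transport frames.

Filtering a family $\cE$ by the images of the powers of $\theta$, we see
that
\begin{equation}\label{K-class}
[\Ci\cE]=(F\times\mathrm{id}_T)^*[\cE]
\end{equation}
in the Grothendieck group of $X_s\times T$. So $\Ci$ and its inverse
preserve semistability, stability and vanishing of Chern classes. For
$p\ge r$ we obtain an isomorphism between the reduced nilpotent loci in
$R_{\Dol,s'}$ and $R_{\dR,s}$, and hence also between those in
$M^\st_{\Dol,s'}$ and $M^\st_{\dR,s}$.

The characteristic polynomial of the $p$-curvature
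$\nabla_v^p-\lambda^{p-1}\nabla_{v^p}$ defines a $\GL_r$-invariant morphism
$h_p:R_s\to A_{s'}$ (see \cite{LP,La4}). It satisfies
$h_p(t\cdot x)=t^p\cdot h_p(x)$ for $t\in\Gm$. For $\lambda=0$ it is the
composition of $h$ with the Frobenius morphism $A_s\to A_{s'}$. For
$\lambda=1$ its zeros are the connections with nilpotent $p$-curvature.
Finally, $h_p\circ\Ci$ agrees with $h$ up to the action of $-1\in\Gm$.

\subsection{A criterion for properness}

\begin{Lemma}\label{proper}
Let $Y$ be a normal variety with a $\Gm$-action and let $\gamma:Y\to V$ be
an equivariant morphism to a representation with positive weights. If
$\gamma^{-1}(0)$ is non-empty and complete, then it is connected and
$\gamma$ is proper.
\end{Lemma}

\begin{proof}
By Sumihiro's theorem \cite{Su}, $Y$ is an invariant open subset of a
$\Gm$-variety $\bar Y$ that is proper over $V$. The ring $\cO(\bar Y)$ is a
graded domain, finite over $\cO(V)$. So it vanishes in negative degrees and
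consists of constants in degree zero. Hence $\Spec\cO(\bar Y)$ has only one
point over $0$, and by Stein factorization the fibre $\bar Y_0$ is
connected. The set $\gamma^{-1}(0)$ is open and closed in $\bar Y_0$, so
they are equal. The image of $\bar Y\setminus Y$ in $V$ is closed and
invariant and does not contain $0$. Therefore it is empty.
\end{proof}

\section{The Hitchin map on a component}

In this section we show that the Hitchin map on each $P_\alpha$ has
half-dimensional fibres. The use of quaternionic geometry for subvarieties
of Higgs moduli spaces goes back to Deligne, Simpson and Arapura (see
\cite{Si3,Ar}).

Let $W$ be a product of moduli spaces of stable Higgs bundles of degree zero
on $C$. With the $L^2$-metric it is a hyperk\"ahler manifold \cite{Hi}. Its
complex structure $\mathsf I$ comes from Higgs bundles and its complex
structure $\mathsf J$ from representations. The $\mathsf I$-holomorphic
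symplectic form $\omega$ satisfies $t^*\omega=t\omega$ for $t\in\CC^*$. The
locus $W^{\rm nil}$ of nilpotent Higgs bundles is isotropic \cite{Lau}.

\begin{Lemma}\label{quaternionic}
Let $Y\subset W$ be a closed subset that is algebraic for $\mathsf I$ and
analytic for $\mathsf J$. Then $\Sing Y$ has the same properties, $\omega$
is non-degenerate on $Y\setminus\Sing Y$, and
$\dim(Y\cap W^{\rm nil})\le\frac12\dim Y$.
\end{Lemma}

\begin{proof}
Near a point that is regular for one of the two complex structures, $Y$ is
a real submanifold. Its tangent spaces are invariant under the other
structure on a dense subset, and hence everywhere. So the two singular loci
coincide, and at regular points the tangent spaces are quaternionic. This
proves the first two assertions. A component of $Y\cap W^{\rm nil}$ is
isotropic, so it satisfies the inequality if it meets the regular locus.
Otherwise we apply induction to $\Sing Y$.
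\end{proof}

Let $P_\alpha^\circ$ be the set of stable points of $P_\alpha$ that are
mapped by $\rho$ to regular points of $\rho(M_\Dol^\st)$. It is open and
dense in $P_\alpha$. By Zariski's main theorem $(M_\Dol)_\red$ is smooth
along $P_\alpha^\circ$ and $\rho$ embeds $P^\circ_\alpha$ into $M_\Dol(C)$.
In particular, $P_\alpha^\circ$ meets no other component of $M_\Dol$. Let
$\cN_\alpha$ be the set of irreducible components of
$P_\alpha\cap h^{-1}(0)$. It is non-empty by (S1).

\begin{Proposition}\label{Hitchin}
The dimension of $P_\alpha$ is an even number $2d_\alpha$, and
$\dim h(P_\alpha)=d_\alpha$. Every $N\in\cN_\alpha$ has dimension
$d_\alpha$ and meets $P_\alpha^\circ$.
\end{Proposition}

\begin{proof}
We drop the index $\alpha$. By (S2), Lemma \ref{quaternionic} applies to
$\rho(P^\st)$. So $P^\circ$ is a hyperk\"ahler submanifold, $\dim P=2d$ is
even, and the nilpotent locus in $P^\st$ has dimension at most $d$. The
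lemma also applies to $\rho(P^\st\setminus P^\circ)$. Now let
$r=r_1+\dots+r_l$ with $l\ge2$. The direct sum map from the product of the
moduli spaces of stable Higgs bundles of ranks $r_i$ to $M_\Dol$ is
quasi-finite. After pull-back to $C$, the lemma applies to the preimage of
$P$ under this map. These sets have dimension less than $2d$ and together
they cover $P\setminus P^\circ$. So the nilpotent locus in
$P\setminus P^\circ$ has dimension less than $d$.

It is now sufficient to prove that $\dim h(P)\le d$. Indeed, then every
$N\in\cN_\alpha$ has dimension at least $d$, and all the assertions follow.
Let $h_C$ be the Hitchin map of $C$. The fibres of $h_C\circ\rho$ are
complete, so $h$ takes finitely many values on each of them. Hence we only
need to bound the rank of $h_C$ on the symplectic manifold $P^\circ$. We
show that the functions
$$f_1=\ell_1(\tr\theta^{a_1})\quad\hbox{and}\quad
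f_2=\ell_2(\tr\theta^{a_2}),\qquad \ell_i\in H^0(C,K_C^{a_i})^*,$$
Poisson commute on $P^\circ$.

A tangent vector at $(E,\theta)$ has a harmonic representative
$(\xi,\dot\theta)$, and its length is, up to a constant, the $L^2$-norm of
this pair. The value of $df_i$ on it is
$a_i\ell_i(\tr(\theta^{a_i-1}\dot\theta))$. Therefore
$$|df_i|\le c\,\sup_C|\theta|^{a_i-1},$$
where $|\theta|$ is computed in the harmonic metric and $c$ does not depend
on the point. Simpson's estimate bounds $\sup|\theta|$ by $c_1\Lambda+c_2$,
where $\Lambda$ is the maximal norm of an eigenvalue of $\theta$ and $c_1$,
$c_2$ depend only on $C$ and $r$ (see \cite[Lemma 2.7]{Si1} and, for this
form, \cite[Proposition 2.1]{Mo}). So for a fixed $y\in P^\circ$ we have
$|df_i|=O(t^{a_i-1})$ at the point $t\cdot y$, as $t\to\infty$. The Poisson
tensor of a hyperk\"ahler manifold has constant norm. Hence
$$\{f_1,f_2\}(t\cdot y)=O(t^{a_1+a_2-2}).$$
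But $\omega$ has weight one, so the left hand side equals
$t^{a_1+a_2-1}\{f_1,f_2\}(y)$. Thus $\{f_1,f_2\}=0$. The differentials of
these functions span an isotropic subspace, so the rank of $h_C$ is at most
$d$.
\end{proof}

We say that $\alpha$ is \emph{unitary} if $Z_\alpha=P_\alpha\cap B$ is
non-empty, i.e., if $Q_\alpha$ contains an irreducible unitary local
system.

\begin{Lemma}\label{unitary}
For unitary $\alpha$ the sets $Z_\alpha$ are the distinct irreducible
components of $B$, and the closure of $Z_\alpha$ belongs to $\cN_\alpha$.
The index $\alpha$ is unitary if and only if $Q_\alpha$ contains a
connection on a stable bundle. In this case all such bundles lie in
$Z_\alpha$ and the forgetful map $Q_\alpha\dashrightarrow Z_\alpha$ is
dominant.
\end{Lemma}

\begin{proof}
Let $U\subset H_\alpha$ be the open subset on which the underlying bundle is
stable. The forgetful map $u:U\to B$ sends $x$ to $\lim_{t\to0}t\cdot x$,
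so it is a retraction of $U$ onto $Z_\alpha$. Since $\Gm\cdot Q_\alpha$ is
dense in $H_\alpha$, this proves the last two assertions. It also shows that
$Z_\alpha$ is irreducible if it is non-empty.

The form $\omega$ vanishes on deformations that change only the Higgs
field. So the fibres of $u$ on $U\cap P_\alpha^\circ$ are isotropic and
$\dim Z_\alpha\ge d_\alpha$. By Proposition \ref{Hitchin} the closure of
$Z_\alpha$ belongs to $\cN_\alpha$ and its general point lies on no other
$P_\beta$. As $B$ is the union of the sets $Z_\alpha$, they are its
components.
\end{proof}

\section{Degrees of families of nilpotent connections}

For every $d$ let us fix general homogeneous polynomials $f_1,\dots,f_d$ on
$A$ of the same sufficiently divisible even weight. We regard them as
functions on $M_\Dol$ and write $f=(f_1,\dots,f_d)$. If $d_\alpha=d$ then
by Proposition \ref{Hitchin} their common zero set on $P_\alpha$ is
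$P_\alpha\cap h^{-1}(0)$. We set
$$m(N)=\mathrm{length}\ \cO_{P_\alpha,N}/(f)\qquad\hbox{and}\qquad
e_\alpha=\sum_{N\in\cN_\alpha}m(N)\deg N.$$
These are positive integers. For a reduction $s$ we set
$\varphi_i=f_i\circ h_p$ and $\varphi=(\varphi_1,\dots,\varphi_d)$.

Let $Q_\alpha^\circ$ be the dense open set of stable points of $Q_\alpha$
at which $M_\dR$ is Cohen--Macaulay and $(M_\dR)_\red$ is smooth. We call
an irreducible closed subset $L\subset Q_{\alpha,s}$ \emph{nilpotent} if
$L^\st$ is non-empty and $h_p$ vanishes on it.

For a system of parameters $x$ in a local ring $\cO$ we denote its
multiplicity by $e(x;\cO)$. Let us recall that
$e(x;\cO)\le\mathrm{length}\ \cO/(x)$, with equality if $\cO$ is
Cohen--Macaulay.

\begin{Proposition}\label{Bezout}
Let $\alpha\in I$, let $d=d_\alpha$ and let $\Sigma\subsetneq Q_\alpha$ be a
closed subset. There exists a constant $c$ such that the following holds for
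general $s$.
\begin{enumerate}
\item[(1)] Every maximal nilpotent subvariety $L\subset Q_{\alpha,s}$ is
complete of dimension $d$.
\item[(2)] If such $L$ is contained in $\Sigma_s$ then
$\deg L\le c\,p^{d-1}$.
\item[(3)] If such $L$ meets $Q^\circ_{\alpha,s}$, let $m(L)$ be the length
of $\cO_{Q_{\alpha,s},L}/(\varphi)$. Then the sum of $m(L)\deg L$ over all
these subvarieties is at most $p^de_\alpha$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $H$ be the normalization of $H_\alpha$ and let $H_0$, $H_1$ be its
fibres over $0$ and $1$. By Proposition \ref{Hitchin} the components of the
nilpotent locus in $H_0$ correspond bijectively and birationally to the
members of $\cN_\alpha$. We use the same letters for them.

For general $s$ the variety $H_s$ is normal. The normalization of the
closure in $R_s$ of the preimage of $H^\st_{\alpha,s}$ maps onto $H_s$, and
$h_p$ is regular on it. So the rational map $h_p$ has no poles on $H_s$,
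and hence it is regular. On the reduced scheme $H_{0,s}$ we have
\begin{equation}\label{p-th-power}
\varphi_i=f_i^{\,p}.
\end{equation}
Let us consider
$$\gamma=(\lambda,\varphi_1,\dots,\varphi_d):H_s\longrightarrow\Aff^{d+1}.$$
Its fibre over the origin is the nilpotent locus in $H_{0,s}$, which is
complete of dimension $d$. By Lemma \ref{proper}, $\gamma$ is proper. Since
$\dim H_s=2d+1$ and $\Gm$ contracts the target to the origin, all fibres
have pure dimension $d$. The map $h_p$ is constant on each component of
$\gamma^{-1}(1,0)$, as its target is affine. This proves (1).

Let $L\subset H_{1,s}$ be a component of $\gamma^{-1}(1,0)$ and let
$\tilde L$ be the closure of $\Gm\cdot L$. Then $\tilde L$ is proper and
flat over $\Aff^1$, and its fibre over $0$ is a cycle $\sum_Nb_N(L)\,N_s$
with $b_N(L)\ge0$. Therefore
\begin{equation}\label{conservation}
\deg L=\sum_{N\in\cN_\alpha}b_N(L)\deg N.
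\end{equation}

Let $Y\subset H_1$ be an irreducible closed subset of dimension $d+a$,
where $0\le a\le d$. Let $\tilde Y$ be the closure of $\Gm\cdot Y$ and let
$N\in\cN_\alpha$ be contained in $\tilde Y$. The local ring of $\tilde Y$
along $N$ has dimension $a+1$, and $(\lambda,f)$ is primary to its maximal
ideal. So $\lambda$ and $a$ general linear combinations
$f'=(f'_1,\dots,f'_a)$ of the $f_i$ form a system of parameters. Let $c_N$
be the length of the quotient by these parameters. All these choices are
made in characteristic zero.

For general $s$ let $\cO$ be the local ring of $\tilde Y_s$ along $N_s$, and
let $\varphi'$ be the corresponding combinations of the $\varphi_i$. By
(\ref{p-th-power}) we have
$$e(\lambda,\varphi';\cO)=e(\varphi';\cO/(\lambda))
=p^a\,e(f';\cO/(\lambda))\le p^ac_N.$$
If $L\subset Y_s$ and $b_N(L)>0$, then $\tilde L$ defines a minimal prime
of $(\varphi')$ in $\cO$. So the associativity formula for multiplicities
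gives
\begin{equation}\label{local-bound}
\sum_{L\subset Y_s}e(\varphi';\cO_{\tilde Y_s,\tilde L})\,b_N(L)\le p^ac_N,
\end{equation}
where we sum over those $L$ for which $b_N(L)>0$.

To prove (2) we lift the given subvariety to $H_{1,s}$, which does not
decrease its degree, and we take for $Y$ the components of the preimage of
$\Sigma$. Then $a\le d-1$, and (2) follows from (\ref{conservation}) and
(\ref{local-bound}). To prove (3) we take $Y=H_1$ and $f'=f$. Then
$c_N=m(N)$. If $L$ meets $Q^\circ_{\alpha,s}$ then its coefficient in
(\ref{local-bound}) is $m(L)$, because $H_s$ is a product over $\Gm$.
Multiplying (\ref{local-bound}) by $\deg N$ and summing over $N$ we obtain
(3).
\end{proof}

\section{The Cartier transform permutes components}

For $N\in\cN_\alpha$ and general $s$ we denote by $L_N\subset M_{\dR,s}$ the
closure of $\Ci(N^\st_{s'})$.

\begin{Theorem}\label{permutation}
For general $s$ there exists a unique permutation $\pi_s$ of $I$ such that
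$$L_N\subset Q_{\pi_s(\alpha),s}\qquad\hbox{for all $\alpha\in I$ and all
$N\in\cN_\alpha$.}$$
It satisfies $d_{\pi_s(\alpha)}=d_\alpha$. Moreover, let
$\Sigma\subset M_\dR$ be a closed subset that contains no $Q_\beta$. Then
for general $s$ none of the varieties $L_N$ is contained in $\Sigma_s$.
\end{Theorem}

We divide the proof into three lemmas and a final count.

\begin{Lemma}\label{degree}
Let $N\in\cN_\alpha$ and $d=d_\alpha$. For general $s$ the variety $L_N$ is
complete of dimension $d$, and $\deg L_N=p^d\deg N$.
\end{Lemma}

\begin{proof}
Let $R_N\subset R_\Dol$ be the closure of the preimage of $N^\st$. The
projective variety $N$ is the good quotient of $R_N$ by $\PGL_r$, and the
action is free over $N^\st$. Kirwan's blow-ups (see \cite{Ki} and, for
singular varieties, \cite{ER}) give a proper Deligne--Mumford stack with a
birational morphism to $[R_N/\PGL_r]$. Let us cover it by a scheme
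\cite{Vi}, pass to a generically finite cover that kills the Brauer class of
the $\PGL_r$-bundle, and resolve singularities. We obtain a smooth
projective variety $T$ and a family $\cE$ of semistable nilpotent Higgs
bundles on $X\times T$ that induces a generically finite surjection $T\to N$.

For general $s$ the family $\Ci\cE_{s'}$ induces a morphism
$T_{s'}\to M_{\dR,s}$ with image $L_N$. Since $\Ci$ is birational from
$N_{s'}$ to $L_N$, this morphism has the same degree onto its image as
$T\to N$. The Frobenius morphism of $C_s$ has degree $p$. So by
(\ref{GRR}) and (\ref{K-class}) the transform multiplies the numerical
class of the pull-back of $\Theta$ to $T_{s'}$ by $p$.
\end{proof}

\begin{Lemma}\label{dense}
Let $N\in\cN_\alpha$ and let $\Sigma$ be as in Theorem \ref{permutation}.
For general $s$ there is exactly one $\beta=\beta_s(N)$ such that
$L_N\subset Q_{\beta,s}$. We have $d_\beta=d_\alpha$, and $L_N$ meets
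$Q_{\beta,s}^\circ\setminus\Sigma_s$.
\end{Lemma}

\begin{proof}
Since $N$ meets $P_\alpha^\circ$, the set $N^\st$ is an irreducible
component of the whole nilpotent locus in $M_\Dol^\st$. By Subsection
\ref{Cartier}, $L_N$ is a maximal nilpotent subvariety of every
$Q_{\beta,s}$ that contains it, and there is at least one such $\beta$. By
Proposition \ref{Bezout}(1) we have $d_\beta=d_\alpha=:d$. Let us apply
Proposition \ref{Bezout}(2) to the complement of
$Q_\beta^\circ\setminus\Sigma$ in $Q_\beta$. If its reduction contained
$L_N$, then Lemma \ref{degree} would give $p^d\le c\,p^{d-1}$, which is
false for large $p$. Uniqueness follows as $Q_\beta^\circ$ meets no other
component.
\end{proof}

\begin{Lemma}\label{branches}
For general $s$ the index $\beta_s(N)$ is the same for all
$N\in\cN_\alpha$.
\end{Lemma}

\begin{proof}
By Lemma \ref{proper} the nilpotent locus in the normalization of
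$P_\alpha$ is connected. So it is sufficient to compare two components
$N_1$ and $N_2$ that meet at a point $z$ of this normalization.

Let $R_\alpha\subset R_\Dol$ be the closure of the preimage of
$P_\alpha^\st$. It is an irreducible component of $R_\Dol$, and its
normalization has the normalization of $P_\alpha$ as a good quotient. The
strict transforms of $R_{N_1}$ and $R_{N_2}$ are closed and invariant, so
both of them contain the closed orbit over $z$. Let $\tilde x$ be a point
of this orbit and let $x\in R_\Dol$ be its image.

The point $\tilde x$ determines a minimal prime $\mathfrak b$ of the
completed local ring $\hat\cO_x$ of $R_\Dol$. A formal branch at $\tilde x$
of the strict transform of $R_{N_i}$ determines a prime
$\mathfrak p_i\supset\mathfrak b$ lying over the generic point of
$R_{N_i}$. By Proposition \ref{Hitchin} the scheme $(R_\Dol)_\red$ is
regular at this generic point. Completion is a regular homomorphism, so
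$(\hat\cO_x)_\red$ is regular at $\mathfrak p_i$. Therefore
\begin{equation}\label{one-branch}
\hbox{$\mathfrak b$ is the only minimal prime of $\hat\cO_x$ contained in
$\mathfrak p_i$ \quad($i=1,2$).}
\end{equation}
We can assume that $\tilde x$ is defined over $S$. Then the same argument
applies over every geometric generic point of $S$.

Suppose that the lemma fails for $N_1$ and $N_2$. Then there are
$\beta_1\ne\beta_2$ and a set of reductions, with dense image in $S$, for
which $\beta_s(N_i)=\beta_i$. Let us choose an ultrafilter on this set that
contains the preimages of all non-empty open subsets of $S$. The
ultraproduct $K$ of the corresponding fields is algebraically closed. The
points $s$ and $s'$ define two geometric generic points
$\eta,\eta'\in S(K)$, and the points $y_s=\Ci(x_{s'})$ define a $K$-point
$y$ of $R_{\dR,\eta}$.

Let us fix $l\ge1$ and consider deformations over Artinian local algebras
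in which the $l$-th power of the maximal ideal vanishes. A deformation of
$x_{s'}$ or of $y_s$ over such an algebra has order at most $rl$. So for
$p\ge rl$ the Cartier transform identifies these deformation functors, and
it gives isomorphisms
$$\cO_{y_s}/\mathfrak m^l\simeq\cO_{x_{s'}}/\mathfrak m^l$$
that are compatible as $l$ varies. For fixed $l$ these algebras are defined
by a bounded amount of linear algebra, so their formation commutes with
ultraproducts. Passing to the ultraproduct and then to the limit over $l$
we obtain an isomorphism $\sigma:\hat\cO_y\to\hat\cO_{x_{\eta'}}$.

Let $J_i\subset\hat\cO_y$ be the ideal of the component of $R_\dR$ that
dominates $Q_{\beta_i}$. The Cartier transform maps the reduced scheme
$R_{N_i,s'}$ into the reduction of this component. Hence
$\sigma(J_i)\subset\mathfrak p_i+\mathfrak m^l$ for all $l$, and so
$\sigma(J_i)\subset\mathfrak p_i$. The primes minimal over $J_i$ are
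minimal primes of $\hat\cO_y$. By (\ref{one-branch}) it follows that
$\sigma^{-1}(\mathfrak b)$ contains both $J_1$ and $J_2$. This is
impossible, since a minimal prime of $\hat\cO_y$ lies over the generic
point of a single component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{permutation}]
Lemmas \ref{dense} and \ref{branches} define a map $\pi_s:I\to I$ that has
all the required properties, except possibly for being bijective.

Let $N\in\cN_\alpha$, $\beta=\pi_s(\alpha)$ and $d=d_\alpha=d_\beta$. Let
$\cO$ be the local ring of $M_{\Dol,s'}$ along $N_{s'}$ and let $\cO'$ be
the local ring of $M_{\dR,s}$ along $L_N$. We claim that
\begin{equation}\label{length}
\mathrm{length}\ \cO/(f)\le\mathrm{length}\ \cO'/(\varphi).
\end{equation}
Indeed, let $V$ be the subscheme defined by $f=0$ in the open subscheme of
$M_\Dol$ supported on $P_\alpha^\circ$. All its points are nilpotent, so
the universal Higgs field over its preimage in $R_\Dol$ has finite order.
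The same bound on the order holds for general $s$. So for large $p$ the
Cartier transform defines a monomorphism $V_{s'}\to M^\st_{\dR,s}$. It
factors through the subscheme $\varphi=0$, and it is birational from
$N_{s'}$ to $L_N$. A monomorphism of Artinian local schemes with the same
residue field is a closed embedding. This proves (\ref{length}).

By Proposition \ref{Hitchin} and Lemma \ref{dense}, both $\cO_\red$ and
$\cO'_\red$ are regular and $\cO'$ is Cohen--Macaulay. Hence
$$\mu_\alpha m(N)=e(f;\cO)\le\mathrm{length}\ \cO'/(\varphi)
=e(\varphi;\cO')=\mu_\beta m(L_N).$$
Let us multiply this by $\deg N=p^{-d}\deg L_N$ and sum over all $N$ with
$\beta_s(N)=\beta$. Different $N$ give different $L_N$, so Proposition
\ref{Bezout}(3) yields
$$\sum_{\alpha\in\pi_s^{-1}(\beta)}\mu_\alpha e_\alpha\le\mu_\beta e_\beta.$$
After summing over $\beta\in I$ the two sides become equal. So equality
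holds for every $\beta$. As $\mu_\beta e_\beta>0$, the map $\pi_s$ is
surjective and hence bijective.
\end{proof}

\begin{Remark}
In particular, for general $s$ every $Q_{\beta,s}$ contains a complete
half-dimensional family of connections with nilpotent $p$-curvature. For
$d_\beta=0$ this is the nilpotence theorem for rigid connections proved in
\cite{EG}.
\end{Remark}

\section{Density of \'etale trivializable bundles}

The permutation $\pi_s$ governs the Frobenius pull-back of stable bundles.

\begin{Proposition}\label{dominant}
Let $s$ be general, let $\alpha$ be unitary and let $\beta=\pi_s(\alpha)$.
If $F^*E$ is stable for some $E\in Z_{\alpha,s'}$, then $\beta$ is unitary
and $F^*E\in Z_{\beta,s}$. Conversely, if $\beta$ is unitary then
$E\mapsto F^*E$ is a dominant rational map
$Z_{\alpha,s'}\dashrightarrow Z_{\beta,s}$.
\end{Proposition}

\begin{proof}
By Lemma \ref{unitary} the closure $N$ of $Z_\alpha$ belongs to
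$\cN_\alpha$. So $F^*E$ with its canonical connection lies in
$L_N\subset Q_{\beta,s}$, and the first assertion follows by spreading out
Lemma \ref{unitary}.

Now assume that $\beta$ is unitary. Let $U\subset Z_\beta$ be the dense
open set of points that lie on no component of $h^{-1}(0)\subset M_\Dol$
other than $\bar Z_\beta$. A bundle $G\in U_s$ has no non-zero nilpotent
Higgs field $\theta$, because the curve $t\mapsto(G,t\theta)$ would have to
lie in $\bar Z_{\beta,s}$. Following \cite{LP}, let us consider the
integrable $\lambda$-connections on $G$ for all $\lambda\in k$. They form a
closed cone in a finite dimensional vector space. The homogeneous map
$(\lambda,h_p)$ vanishes only at the vertex of this cone, so it is finite.
In particular, $G$ has only finitely many connections with zero
$p$-curvature. By Cartier descent there are only finitely many $E$ with
$F^*E\simeq G$.

By Lemma \ref{unitary} the connections whose underlying bundle lies in $U$
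form a dense open subset of $Q_\beta$. By the last part of Theorem
\ref{permutation} its reduction meets $L_N$. So $E\mapsto F^*E$ is defined
and quasi-finite on a dense open subset of $Z_{\alpha,s'}$. It is dominant
because $d_\alpha=d_\beta$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
For all positive integers $m$, $\delta$ and $r$ there exist integers $p_0$
and $n_0$ with the following property. Let $X\subset\PP^m_k$ be a smooth
projective variety of degree at most $\delta$ over an algebraically closed
field of characteristic $p>p_0$. Let $Z$ be an irreducible component of the
moduli space $B_r(X)$ of stable rank $r$ bundles with vanishing Chern
classes. Then the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $Z$ contains a strongly stable bundle.
\item[(2)] $Z$ contains a bundle $E$ such that $(F_X^{n_0})^*E$ is stable.
\item[(3)] Periodic bundles are Zariski dense in $Z$.
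\end{enumerate}
Frobenius pull-back permutes the components satisfying these conditions,
and it maps each of them dominantly to the next one. In particular, every
strongly stable numerically flat bundle of rank $r$ on $X$ is a limit of
\'etale trivializable bundles.
\end{Theorem}

\begin{proof}
A stable periodic bundle is strongly stable, so
$(3)\Rightarrow(1)\Rightarrow(2)$. We first prove the remaining assertions
for the general reductions $X_s$ of one complex variety, with any
$n_0\ge|I|$.

By Lemma \ref{unitary} we have $Z=Z_{\alpha,s}$ for some unitary $\alpha$.
Pull-back by $F_{X_s}$ is the composition of the Frobenius morphism
$B_s\to B_{s'}$ with $F^*$. If (2) holds then the first $n_0$ Frobenius
pull-backs of $E$ are stable. By Proposition \ref{dominant},
$\pi_s^j(\alpha)$ is unitary for $0\le j\le n_0$. Since $\pi_s$ is a
permutation, these indices fill a whole cycle. If $a$ is its length, then
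the same proposition shows that pull-back by $F_{X_s}^a$ is a dominant
rational map $\Phi:Z\dashrightarrow Z$. It also shows that all the
components in this cycle satisfy (2), which gives the assertion on
permuting components.

If $k=\bar\FF_p$ then (3) follows from Hrushovski's theorem. In general,
let $T\subset S$ be the closure of the image of $s$. We can assume that $k$
is the algebraic closure of the function field of $T$. The map $\Phi$ comes
from a rational self-map of $Z_{\alpha,T}$ over $T$, whose relative
differential vanishes. After shrinking $T$ it is dominant on all fibres. A
non-empty open subset of $Z$ contains the geometric generic fibre of a
non-empty open subset $U\subset Z_{\alpha,T}$ that is smooth over $T$. By
Hrushovski's theorem some closed fibre of $U$ contains a fixed point of an
iterate $\Phi^j$. As the relative differential of $\Phi^j$ vanishes, its
fixed scheme in $U$ is \'etale over $T$. So it meets the generic fibre,
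which proves (3).

Finally, the smooth subvarieties of $\PP^m$ of degree at most $\delta$ are
parametrized by a scheme $\mathcal H$ of finite type over $\ZZ$. Let
$T\subset\mathcal H$ be an integral closed subscheme. If $T$ lies over a
single prime, we exclude this prime. Otherwise we embed its function field
into $\CC$ and apply the first part of the proof to the resulting complex
variety, with $S$ dominating $T$. By Chevalley's theorem this proves the
assertion for all geometric points of positive characteristic of a dense
open subset of $T$. We conclude by noetherian induction. The last assertion
of the theorem follows from Subsection \ref{periodic}.
\end{proof}

\begin{Remark}
Some restriction on $p$ is necessary. On a classical Enriques surface in
characteristic $2$ we have $\Pic^\tau=\ZZ/2$. The canonical bundle is
numerically flat, strongly stable and isolated, but it is not \'etale
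trivializable.
\end{Remark}

\begin{Corollary}
Let $X$ and $r$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(1)] If $E\in B_r(X)$ is an $n_0$-fold Frobenius pull-back, e.g., if it
underlies a stratified bundle, then it is a limit of \'etale trivializable
bundles.
\item[(2)] Assume that the \'etale fundamental group of $X$ has only
finitely many irreducible continuous representations of dimension $r$ over
the discrete field $k$. Then every strongly stable numerically flat bundle
of rank $r$ is \'etale trivializable and it is an isolated point of
$B_r(X)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If $E=(F_X^{n_0})^*E'$ then $E'\in B_r(X)$, and a component through $E'$
satisfies condition (2) of the theorem. Its image under $n_0$ Frobenius
pull-backs lies in a component that contains $E$ and satisfies condition
(3). This proves (1). Under the assumption of (2) there are only finitely
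many stable periodic bundles of rank $r$. So a component in which they are
dense is a point.
\end{proof}

\section{Reductions of numerically flat bundles}

Let $X$ be again a complex variety. A semistable bundle can have
reductions that are not strongly semistable in infinitely many
characteristics \cite{Br}. In dimension at least two this behaviour is
closely tied to projectively flat bundles (see \cite{La5}), so numerically
flat bundles are a basic case of Miyaoka's problem.

\begin{Corollary}\label{Miyaoka}
Let $\alpha\in I$ be unitary, and assume that one of the following holds:
\begin{enumerate}
\item[(1)] every $\beta\in I$ with $d_\beta=d_\alpha$ is unitary, or
\item[(2)] there is a smooth projective morphism $Y\to X$ and an integer $i$
such that the Gauss--Manin connection $H^i_\dR(Y/X)$ is irreducible and
$Q_\alpha$ is the only component containing it.
\end{enumerate}
Then a very general bundle in $Z_\alpha$ has a dense set of strongly stable,
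\'etale trivializable reductions, and such reductions occur in every
sufficiently large characteristic.
\end{Corollary}

Note that the connection in (2) need not be unitary.

\begin{proof}
We claim that for general $s$ the $\pi_s$-orbit of $\alpha$ consists of
unitary indices. In case (1) this holds because $\pi_s$ preserves
dimension. In case (2) let $V=H^i_\dR(Y/X)$ and let $G$ be the graded Higgs
bundle of its Hodge filtration. Then $G$ is stable and nilpotent, and it
lies in $P_\alpha$. So it lies on some $N\in\cN_\alpha$. For general $s$ we
have $\Ci(G_{s'})\simeq V_s$ by \cite[Theorem 4.17]{OV}. Hence
$V_s\in Q_{\pi_s(\alpha),s}$, and so $\pi_s(\alpha)=\alpha$.

By Proposition \ref{dominant} and Hrushovski's theorem, after shrinking $S$
the periodic bundles are dense in every closed fibre of
$Z_{\alpha,S}\to S$. A very general $E\in Z_\alpha$ lies over the generic
point of $Z_{\alpha,S}$. So it has a model over an integral scheme $S'$ of
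finite type over $\ZZ$ whose classifying map $S'\to Z_{\alpha,S}$ is flat.
The closed points of $S'$ lying over periodic bundles are then dense in
every fibre $S'\otimes\FF_p$.
\end{proof}

\begin{Remark}
The same proof gives a positive answer to Miyaoka's problem for a very
general member of $Z_\alpha$ whenever $\pi_s(\alpha)=\alpha$ for a dense
set of closed points $s$. For $r=1$ the permutation $\pi_s$ is
multiplication by $p$ on the finite group $\Pic^\tau X/\Pic^0X$, so this
condition follows from Dirichlet's theorem. We do not know whether it
holds for every component in higher rank.
\end{Remark}

\end{document}
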